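\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sur}{\twoheadrightarrow}

\title[Nori's question in dimension two]{Nori's question in dimension two:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lifting generators of ideals, projective modules, Mennicke symbols}
\subjclass[2020]{13C10, 19B14}

\begin{document}

\begin{abstract}
Let $R$ be a two-dimensional affine domain over $\Fp$ and let $I\subset R[T]$ be an ideal of height two. Banerjee and Das showed, under smoothness assumptions, that a pair of generators of $I/I^2T$ lifts to a pair of generators of $I$. We give a one-page proof of their theorem. It requires only that $R$ be smooth at the maximal ideals containing $I\cap R$, a condition which the original proof also uses. Their stated hypothesis, that $R/(I\cap R)$ is smooth, is not needed. We also show by an example that this hypothesis alone is not sufficient.
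\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an affine domain of dimension $d$ over a field $k$ and let $I\subset R[T]$ be an ideal of height $n$. For free modules, Nori's question on homotopy of sections \cite[Appendix]{Ma} takes the following form.

\begin{question}
Suppose that $I=(f_1,\dots,f_n)+I^2T$. Can the $f_i$ be altered by elements of $I^2T$ so that they generate $I$?
\end{question}

In the range $2n\ge d+3$ the answer is yes if $I$ contains a monic polynomial, by Mandal \cite{Ma}. In the same range it is yes if $R$ is smooth and $k$ is infinite and perfect, by Bhatwadekar--Sridharan \cite{BS} for $n=d$ and by Bhatwadekar--Keshari \cite{BK} in general. The answer can be no for singular $R$ \cite[Example 6.4]{BS}. It can also be no for $n=d=2$, even when $R=\mathbb C[X,Y]$ \cite[Example 3.15]{BS}.

The first main theorem of Banerjee--Das \cite[Theorem 3.6]{BD} says that the two-dimensional failure disappears over $\Fp$. That theorem is our subject. We prove it in the following form (Theorem \ref{main}).

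\begin{theorem}\label{A}
Let $R$ be a two-dimensional affine domain over $\Fp$, and let $I\subset R[T]$ be an ideal of height two with $I=(f_1,f_2)+I^2T$. Suppose that $R_\m$ is regular for every maximal ideal $\m\supseteq I\cap R$. Then $I$ has generators $F_1,F_2$ with $F_i-f_i\in I^2T$.
\end{theorem}

The hypothesis needs a comment. Put $J=I\cap R$. The proof in \cite{BD} uses two conditions:
\begin{enumerate}
\item[(a)] $R/J$ is smooth;
\item[(b)] $R_{1+J}$ is smooth, that is, $R_\m$ is regular for every maximal ideal $\m\supseteq J$.
\end{enumerate}
Only (a) appears in the statement there, and (b) is inferred from it in the course of the proof. This inference is not valid, since a smooth curve can pass through a singular point of a surface. In Nori's setting $R$ is smooth and (b) is automatic. Theorem \ref{A} assumes (b) alone, so it is stronger than the result that the argument of \cite{BD} addresses. With (a) alone, as literally stated in \cite{BD}, the assertion is false (Theorem \ref{example}):

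\begin{theorem}\label{B}
For every prime $p$ there are a two-dimensional affine domain $R$ over $\Fp$ and an ideal $I=(f_1,f_2)+I^2T$ of height two in $R[T]$ such that $R/(I\cap R)$ is smooth, but $I$ has no generators $F_1,F_2$ with $F_i-f_i\in I^2$.
\end{theorem}

Our proof of Theorem \ref{A} has a familiar outline. One maps a projective module of rank two onto $I$, shows that it is free, and corrects the resulting generators by a matrix. Das \cite[Theorem 3.2, Case 1]{D1} argued in this way for generators of $I/I^2$ when $I$ contains a monic polynomial, and so did Banerjee--Das in their semilocal step \cite[Proposition 3.3]{BD}. Both lift the correcting matrix from the curve $R[T]/I$, which controls the generators only modulo $I^2$. To reach the general case modulo $I^2T$, the proof in \cite{BD} also needs a theorem of Mandal--Murthy, a residual ideal, a subtraction argument in a second variable, and several further patchings.

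The new point here is Lemma \ref{key}: matrices can be lifted from $R[T]/IT$ as well. This ring has dimension two, but a matrix over it which is the identity at $T=0$ is defined over a subring of dimension at most one. A single correction then finishes the proof, and none of the additional steps just listed is needed.

Section 2 records the three results that we quote, and Section 3 contains the proof. Section 4 gives the example and is not used in Section 3.

\section{Preliminaries}

From now on $k=\Fp$. Rings are commutative and projective modules are finitely generated. Recall that the dimension of an affine $k$-algebra is the largest number of algebraically independent elements in it. Recall also that a unimodular row of length two is the first row of a matrix of determinant one.

We need two classical theorems on projective modules.

\begin{theorem}[Murthy \cite{Mu}]\label{murthy}
If $R$ is a regular local ring of dimension two, then every projective $R[T]$-module is free.
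\end{theorem}

\begin{theorem}[Quillen {\cite[Theorem 1]{Q}}]\label{quillen}
Let $P$ be a projective $R[T]$-module. If $P_\m$ is free over $R_\m[T]$ for every maximal ideal $\m$ of $R$, then $P\simeq (P/TP)\otimes_R R[T]$.
\end{theorem}

The ground field enters only through the following known fact about curves, which is also an input to the proof in \cite{BD}.

\begin{theorem}[{\cite[Corollary 2.4]{D2}}]\label{curve}
Let $B$ be an affine $k$-algebra with $\dim B\le 3$ and let $\fb$ be an ideal with $\dim B/\fb\le 1$. Then $\SL_2(B)\to\SL_2(B/\fb)$ is surjective.
\end{theorem}

This is stated in \cite{D2} for $\dim B=3$. For smaller $B$, adjoin variables to $B$, add them to $\fb$, and set them equal to zero in the lifted matrix. The theorem combines Swan's lifting lemma \cite[9.10]{Sw} with the vanishing of $K_1Sp(B/\fb)=SK_1(B/\fb)$ (\cite[\S16]{VS}, \cite{KS}) and the bound $3$ for the stable range of $B$ \cite[17.3]{VS}. Neither ring has to be smooth or reduced.

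\section{Lifting the generators: Dimension two}

We begin with the lemma on which the proof rests. Passing to a subring of $k+TR[T]$, as we do below, is a standard device from excision arguments in $K$-theory.

\begin{lemma}\label{key}
Let $R$ be a two-dimensional affine $k$-algebra and let $I\subset R[T]$ be an ideal with $\dim R[T]/I\le 1$. Then $\SL_2(R[T])\to \SL_2(R[T]/IT)$ is surjective.
\end{lemma}

\begin{proof}
Let $\sigma\in\SL_2(R[T]/IT)$. Its reduction modulo $T$ is a matrix $\sigma(0)$ in $\SL_2(R)\subset \SL_2(R[T])$. After multiplying by $\sigma(0)^{-1}$ we may assume that $\sigma(0)$ is the identity.

Choose representatives in $R[T]$ for the four entries of $\sigma$. Let $B$ be the $k$-subalgebra they generate, and put $\fb=B\cap IT$. Then
\[
B\subseteq k+TR[T],\qquad \dim B\le\dim R[T]=3,\qquad \sigma\in\SL_2(B/\fb).
\]

Let $x,y\in B$. As $\dim R[T]/I\le1$, there is a nonzero polynomial $G\in k[X,Y]$ with $G(x,y)\in I$. There is also $\lambda\in k$ with $x-\lambda\in TR[T]$. Hence
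\[
(x-\lambda)\,G(x,y)\in B\cap IT=\fb .
\]
So any two elements of $B/\fb$ are algebraically dependent, and $\dim B/\fb\le1$. By Theorem \ref{curve}, $\sigma$ lifts to $\SL_2(B)\subseteq\SL_2(R[T])$.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{theorem}\label{main}
Let $R$ be a two-dimensional affine domain over $k$, and let $I\subset R[T]$ be an ideal of height two with $I=(f_1,f_2)+I^2T$. Suppose that $R_\m$ is regular for every maximal ideal $\m\supseteq I\cap R$. Then $I$ has generators $F_1,F_2$ with $F_i-f_i\in I^2T$.
\end{theorem}

\begin{proof}
Write $A=R[T]$.

\smallskip\noindent
\emph{Step 1. A projective module mapping onto $I$.}
The module $N=I/(f_1,f_2)$ satisfies $N=(IT)N$. By Nakayama's lemma there is $s\in IT$ with $(1-s)I\subseteq(f_1,f_2)$. Thus $I_{1-s}=(f_1,f_2)_{1-s}$ and $I_s=A_s$. In particular $(f_1,f_2)$ is the first row of a matrix $\theta\in\SL_2(A_{s(1-s)})$.

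Glue the modules of columns $A_{1-s}^2$ and $A_s^2$ along $x\mapsto\theta x$. This gives a projective $A$-module $P$ of rank two. The linear forms $(f_1,f_2)$ and $(1,0)$ glue to a surjection $\alpha:P\sur I$. Since $\det\theta=1$, the two determinants glue to an isomorphism $\chi:\wedge^2P\to A$. The standard basis $p_1,p_2$ of $P_{1-s}=A_{1-s}^2$ satisfies
\[
\alpha(p_i)=f_i,\qquad \chi(p_1\wedge p_2)=1 .
\]

\smallskip\noindent
\emph{Step 2. The module $P$ is free.}
Let $\m$ be a maximal ideal of $R$. If $\m\supseteq I\cap R$, then $P_\m$ is free by Theorem \ref{murthy}. Otherwise $\alpha_\m$ maps $P_\m$ onto $R_\m[T]$. Its kernel is then isomorphic to $\wedge^2P_\m\simeq R_\m[T]$, so again $P_\m$ is free. Since $s\in TA$, the $R$-module $P/TP=P_{1-s}/TP_{1-s}$ is free. By Theorem \ref{quillen}, $P$ is free.

\smallskip\noindent
\emph{Step 3. Correcting the generators.}
Choose a basis $q_1,q_2$ of $P$, scaled so that $\chi(q_1\wedge q_2)=1$, and put $g_i=\alpha(q_i)$. Then $I=(g_1,g_2)$. We have $(p_1,p_2)=(q_1,q_2)\gamma$ with $\gamma\in\SL_2(A_{1-s})$, and therefore $(f_1,f_2)=(g_1,g_2)\gamma$.

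As $s\in IT$, we have $A_{1-s}/(IT)_{1-s}=A/IT$. Lemma \ref{key} thus gives $\tau\in\SL_2(A)$ with $\tau\equiv\gamma$ modulo $(IT)_{1-s}$. Put $(F_1,F_2)=(g_1,g_2)\tau$. Then $I=(F_1,F_2)$, and the row
\[
(F_1-f_1,\,F_2-f_2)=(g_1,g_2)(\tau-\gamma)
\]
has its entries in $(I^2T)_{1-s}$. Since $1-s$ acts as the identity on $I/I^2T$, it follows that $F_i-f_i\in I^2T$.
\end{proof}

\begin{remark}
Regularity was used only in Step 2. It can be dropped if $I$ contains a monic polynomial $h$. In that case $P_h$ maps onto $A_h$ and so is free, and then $P$ is free by the affine Horrocks theorem \cite[Theorem 3]{Q}.
\end{remark}

\section{Examining the hypothesis: A singular example}

In this section we prove Theorem \ref{B}. As in \cite[Example 3.15]{BS}, the obstruction is a nontrivial element of $SK_1$ of a plane curve. Our curve is a cusp over $k(T)$. The idea of detecting $SK_1$ of a cusp by differentials goes back to Krusemeyer \cite{Kr}.

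For a unimodular pair $(a,b)$ over a ring $D$, let $[a,b]\in SK_1(D)$ be the class of any matrix in $\SL_2(D)$ with first row $(a,b)$. Thus $[(a,b)M]=[a,b]\,[M]$ for $M\in\SL_2(D)$. In dimension one this Mennicke symbol is universal:

\begin{theorem}[Kubota--Bass {\cite[Chapter VI, \S2]{Ba}}]\label{KB}
Let $D$ be a Noetherian domain of dimension one. Let $\rho$ be a map from the unimodular pairs over $D$ to an abelian group such that
\begin{enumerate}
\item $\rho(a,b)=\rho(b,a)$;
\item $\rho(a,bc)=\rho(a,b)+\rho(a,c)$;
\item $\rho(a,b+ca)=\rho(a,b)$ for all $c\in D$.
\end{enumerate}
Then there is a homomorphism on $SK_1(D)$ sending each $[a,b]$ to $\rho(a,b)$.
\end{theorem}

\begin{lemma}\label{cusp}
Let $K=k(T)$ and $D=K[t^3,t^4]\subset K[t]$. Then
\[
[\,t^3-t^4,\ 1+(t^3-t^6)T\,]\neq1\quad\text{in } SK_1(D).
\]
\end{lemma}

\begin{proof}
Consider the derivations $\delta=t\,\partial/\partial t$ and $\partial=\partial/\partial T$ of $k(T,t)$. For nonzero $a,b$ in this field put
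\[
\{a,b\}=\delta a\,\partial b-\delta b\,\partial a,\qquad
\omega(a,b)=\frac{\{a,b\}}{ab}\,\frac{dt}{t^6}.
\]
We regard $\omega(a,b)$ as a rational differential on the $t$-line over an algebraic closure $\overline K$. It satisfies $\omega(b,a)=-\omega(a,b)$ and $\omega(a,bc)=\omega(a,b)+\omega(a,c)$.

For $x\in\overline K$ let $\mathcal O_x$ be the ring of fractions $c/e$ with $c,e\in D$ and $e(x)\ne0$. It is stable under $\delta$ and $\partial$, because $D$ is. Moreover
\begin{equation}\label{res}
\Res_x\,(h\,dt/t^6)=0\qquad\text{for all } h\in\mathcal O_x. \tag{$*$}
\end{equation}
Indeed, for $x\neq0$ there is no pole. For $x=0$ the expansion of $h$ lies in $K[[t^3,t^4]]$ and so has no term in $t^5$.

For a unimodular pair $(a,b)$ over $D$, put $\rho(a,b)=0$ if $ab=0$, and otherwise
\[
\rho(a,b)=\sum_{x\in\overline K,\ a(x)=0}\Res_x\,\omega(a,b)\ \in\overline K .
\]
We check the conditions of Theorem \ref{KB}.

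For (1) we may assume that $ab\ne0$. The form $\omega(a,b)$ is regular at infinity, since $\deg_t\{a,b\}\le\deg_t(ab)$. By \eqref{res} its residue vanishes at every $x$ with $a(x)b(x)\neq0$. As $a$ and $b$ have no common zero, the residue theorem gives $\rho(a,b)-\rho(b,a)=0$.

In (2) and (3) all terms vanish if $a\in K$. So let $a\notin K$, in which case all the second entries are nonzero. Then (2) is clear. For (3), let $x$ be a zero of $a$ and put $h=c/b\in\mathcal O_x$. Then $1+ha$ is a unit of $\mathcal O_x$, and
\[
\omega(a,b+ca)-\omega(a,b)=\omega(a,1+ha)=\frac{\{a,h\}}{1+ha}\,\frac{dt}{t^6}.
\]
This has residue zero at $x$ by \eqref{res}, which proves (3).

Now take $a=t^3-t^4$ and $b=1+(t^3-t^6)T$. The zeros of $a$ are $0$ and $1$, and $b$ equals $1$ at both. As $K[t]$ is integral over $D$, the pair is unimodular over $D$. We compute
\[
\omega(a,b)=\frac{3-4t}{1-t}\cdot\frac{t^3-t^6}{b}\cdot\frac{dt}{t^6}
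=\frac{3-t-t^2-4t^3}{b}\cdot\frac{dt}{t^3}.
\]
This form is regular at $1$. Since $b\equiv1$ modulo $t^3$, its residue at $0$ is $-1$. Hence $\rho(a,b)=-1\ne0$, and $[a,b]\neq1$ by Theorem \ref{KB}.
\end{proof}

We turn to the example. In the polynomial ring $S=k[u,v]$ put
\[
\Phi=v^3-u^4,\qquad R=k[u]+\Phi S .
\]
Since $k[u,\Phi]\subseteq R\subseteq S$ and $S$ is finite over $k[u,\Phi]$, the ring $R$ is an affine domain of dimension two. In $S[T]$ put
\[
a=u-v,\qquad b=1+(u-u^2)T,\qquad c=-(1-u)^2T^3\Phi,
\]
and let $L=(a,b)S[T]$ and $I=L\cap R[T]$.

\begin{theorem}\label{example}
With this notation, let $f_1=ca$ and $f_2=b$. Then:
\begin{enumerate}
\item $I$ has height two and $R/(I\cap R)\simeq k[u]$;
\item $I=(f_1,f_2)+I^2T$, and $I/I^2T$ needs exactly two generators;
\item $I$ has no generators $F_1,F_2$ with $F_i-f_i\in I^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $S[T]/L=k[u,(u-u^2)^{-1}]$. The image of $R[T]$ in this ring is the whole ring, so $I$ is a prime ideal of height two. The image of $R$ is $k[u]$.

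(2) Modulo $L$ we have $c\equiv-\big((u-u^2)T\big)^3\equiv1$. Also $cS[T]\subseteq R[T]$. Hence $1-c$, $f_1$ and $f_2$ lie in $I$. For $y,z\in S[T]$ we have
\[
c^2(ya+zb)=(cy)f_1+(c^2z)f_2 ,
\]
so $c^2I\subseteq(f_1,f_2)R[T]$. The annihilator of $I/\big((f_1,f_2)+I^2T\big)$ therefore contains $c^2$, as well as $b$ and $IT$. As $b\equiv1$ modulo $T$, it contains $I$, and hence $1-c$. So it is the unit ideal. One generator cannot suffice, because $I$ has height two.

(3) Suppose that such $F_1,F_2$ exist. From $a=f_1+(1-c)a$ we get $L=IS[T]$ and $f_1-a\in L^2$. Thus $L=(F_1,F_2)S[T]$, and $F_1-a$ and $F_2-b$ lie in $L^2=aL+bL$. So
\[
(F_1,F_2)=(a,b)M
\]
for a matrix $M$ over $S[T]$ which is the identity modulo $L$. Write $1-\det M=xF_2-yF_1$ with $x,y\in S[T]$. Adding
$\left(\begin{smallmatrix} bx& by\\ -ax&-ay\end{smallmatrix}\right)$
to $M$ leaves $(a,b)M$ unchanged and adds $xF_2-yF_1$ to the determinant. We may therefore assume that $M\in\SL_2(S[T])$.

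Let $\pi:S[T]\to D=K[t^3,t^4]$ be the $k[T]$-algebra map with $\pi(u)=t^3$ and $\pi(v)=t^4$. It kills $\Phi$, so $\pi(c)=0$ and $\pi(R[T])\subseteq K[t^3]$. Since $1-c\in(F_1,F_2)R[T]$, the pair $(\pi F_1,\pi F_2)$ is unimodular over the Euclidean ring $K[t^3]$. Hence $[\pi F_1,\pi F_2]=1$. Also $[\pi M]=1$, because $SK_1$ of a polynomial ring over a field is trivial \cite[Chapter XII]{Ba}. It follows that $[\pi a,\pi b]=1$ in $SK_1(D)$, which contradicts Lemma \ref{cusp}.
\end{proof}

\end{document}
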